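\documentclass[twocolumn,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{$\Upsilon(4S,5S)\to\Upsilon(1S)\eta^{(\prime)}$ transitions from string breaking and the Belle $\eta'/\eta$ ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rescattering amplitude for $\Upsilon(4S,5S)\to\Upsilon(1S)\eta^{(\prime)}$ is derived from the string-breaking Hamiltonian measured in lattice QCD. At lowest order in the mixing, its long-distance part, both dispersive and absorptive, is obtained in closed form and without a cutoff. For the $\Upsilon(4S)$ the dispersive part multiplies the rate by $2.3\pm0.4$. For the $\Upsilon(5S)$ the amplitude is no longer sensitive to a cancellation among open-bottom couplings, and the $B_s^{(*)}$ loops turn out to be large and nearly opposite in phase to the $B^{(*)}$ loops. With no parameter fitted to these transitions, the ratio of the $\eta'$ and $\eta$ rates is $0.14$ at the $\Upsilon(4S)$ and $0.05$ at $10.866$ GeV, the latter ranging over $0.01$--$0.10$ when the inputs are varied. Belle finds $0.20\pm0.06$ and $<0.09$, whereas phase space alone would raise the ratio by a factor of $2.4$. Predictions are given at three other energies.
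\end{abstract}

\maketitle

\section{Introduction}

An $\eta$ transition between two $^3S_1$ bottomonia is forbidden by heavy quark spin symmetry, so its rate shows how this symmetry is broken. In the QCD multipole expansion it is far weaker than the dipion transition~\cite{Kuang}, as observed for the $\Upsilon(2S,3S)$. Above the $B\bar B$ threshold, however, BaBar found~\cite{BaBar}
\begin{equation}
R_4=\frac{\Gamma(\Upsilon(4S)\to\Upsilon(1S)\eta)}{\Gamma(\Upsilon(4S)\to\Upsilon(1S)\pi^+\pi^-)}=2.41\pm0.42 .
\label{R4}
\end{equation}

Meng and Chao~\cite{MC} attributed this to the rescattering of a $B^{(*)}\bar B^{(*)}$ pair and obtained $R_4=1.8$--$4.5$. They used the absorptive part of the amplitude and could only estimate the dispersive part, with a cutoff. For the $\Upsilon(5S)$ a cancellation among three channels left the $\eta$ widths anywhere in $10$--$200$ keV, and the $B_s^{(*)}$ loops were found to be very small.

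Simonov and Veselov~\cite{SV} computed the loops with quark-model wave functions, but exceeded the limit on $\Upsilon(3S)\to\Upsilon(1S)\eta$ by two orders of magnitude. Voloshin~\cite{V11} described the effect as a non-strange four-quark admixture, and intermediate hybrids were proposed in Ref.~\cite{Segovia}. Loop calculations for higher states~\cite{Huang,Li}, reviewed in Ref.~\cite{Bai}, use constant couplings and an adjustable form factor.

A sharper test is now provided by the ratio
\begin{equation}
R'=\frac{\Gamma(\Upsilon(nS)\to\Upsilon(1S)\eta')}{\Gamma(\Upsilon(nS)\to\Upsilon(1S)\eta)},
\end{equation}
from which the overall normalization drops out. At the $\Upsilon(4S)$ and at $10.866$ GeV, Belle measured~\cite{Belle4,Belle5}
\begin{equation}
R'_4=0.20\pm0.06,\qquad R'_5<0.09\ \ (90\%\ {\rm CL}).
\label{data}
\end{equation}
The ratio of the $P$-wave phase spaces grows from $0.208$ to $0.501$ between these energies. If the light system had a fixed flavor content, the first number would imply $R'_5=0.48\pm0.14$. We know of no calculation that accounts for both.

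In this paper we take the creation of the meson pair from the lattice study of string breaking in Ref.~\cite{Bulava}. Such input has been applied to spectra and open-flavor decays~\cite{DH,Bicudo,BG,Brambilla}, and a different long-distance approach to pion transitions is given in Ref.~\cite{Soto}. We will show that it determines the rescattering loop in closed form, including the relative phases of all six channels, and that these phases explain (\ref{data}). The amplitude is derived in Sec.~II and applied to the $\Upsilon(4S)$ and $\Upsilon(5S)$ in Sec.~III. The last section contains a summary and the limitations of the result.

\section{The model}

We make three assumptions.

(i) The initial state, of energy $E$, is an $S$-wave $b\bar b$ pair. It mixes with freely moving $B_{(s)}^{(*)}\bar B_{(s)}^{(*)}$ pairs, and the mixing is treated at lowest order.

(ii) Heavy quark spin symmetry is broken only by the positions of the thresholds.

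(iii) The pair turns into $\Upsilon(1S)\eta^{(\prime)}$ only at separations within the size of the $\Upsilon(1S)$, and this step obeys the OZI rule.

The static energies of Ref.~\cite{Bulava} are described by a string potential $V(r)=V_0+\sigma r+\gamma/r$ with constant mixing elements. These are $g_n=\sqrt2g_l$ for the isoscalar non-strange pair and $g_s$ for the strange pair. The potential crosses the non-strange threshold at $r=r_c$. At the physical quark masses,
\begin{gather}
r_c=1.211(13)~{\rm fm},\qquad \sqrt\sigma=445(7)~{\rm MeV},\nonumber\\
\gamma=-0.434(11),\nonumber\\
g_l=35.0(6)~{\rm MeV},\qquad g_s=18.3(6)~{\rm MeV}.
\label{lat}
\end{gather}
We identify the static threshold with $\bar E=(m_B+3m_{B^*})/2$. Near $r_c$ we then have $V=\bar E+F(r-r_c)$ with $F=V'(r_c)$. In this region the reduced radial wave function of the $b\bar b$ pair is
\begin{gather}
u(r)=\mathcal N\alpha\,{\rm Ai}[\alpha(r-r_0)],\label{airy}\\
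\alpha^3=m_bF,\qquad r_0=r_c+(E-\bar E)/F .\nonumber
\end{gather}
For a normalized level in a linear potential, $\mathcal N^2\simeq\pi/\sqrt{\alpha^3r_0}$.

For each flavor $f=n,s$ there are four $P$-wave channels $j$ with $J^{PC}=1^{--}$. They are $B\bar B$, $B^*\bar B+c.c.$, and $B^*\bar B^*$ with total spin $0$ or $2$. Let $\psi_{SJ}$ be the combination with heavy-quark spin $S$ and remaining angular momentum $J$. The initial state couples only to $\psi_{10}$, and a $P$-wave $\Upsilon(1S)\eta^{(\prime)}$ state couples only to $\psi_{11}$. The overlaps of the four channels with these two states are, respectively~\cite{V12},
\begin{align}
c_j&=\Big(\tfrac1{2\sqrt3},\ \tfrac1{\sqrt3},\ -\tfrac16,\ \tfrac{\sqrt5}3\Big),\nonumber\\
d_j&=\Big(\tfrac12,\ \tfrac12,\ -\tfrac1{2\sqrt3},\ -\tfrac{\sqrt5}{2\sqrt3}\Big).
\end{align}
Let $i=0,1,2$ count the vector mesons. Summing $4\sqrt3\,c_jd_j$ and $12c_j^2$ over the channels at each threshold $E_{fi}$ gives
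\begin{equation}
w_i=(1,2,-3),\qquad n_i=(1,4,7).
\label{w}
\end{equation}
The relation $\sum_iw_i=0$ is the spin selection rule. It is lifted by the splitting of the thresholds, as stressed in Ref.~\cite{V12}.

Let $m_f$ be the spin-averaged meson mass and $k^2=k_{fi}^2=m_f(E-E_{fi})$, with $k=i|k|$ in a closed channel. The wave function of the meson pair satisfies
\begin{equation}
\Big(-\frac{d^2}{dr^2}+\frac2{r^2}-k^2\Big)u_{fj}=-m_fg_fc_j\,u .
\end{equation}
The free solutions $\hat\jmath(z)=\sin z/z-\cos z$ and $\hat h(z)=e^{iz}(1/z-i)$ have unit Wronskian. The regular solution with no incoming wave at infinity is therefore
\begin{align}
u_{fj}(r)=-\frac{m_fg_fc_j}{k}\Big[&\hat h(kr)\int_0^r\hat\jmath(kr')u(r')dr'\nonumber\\
+\,&\hat\jmath(kr)\int_r^\infty\hat h(kr')u(r')dr'\Big].
\label{green}
\end{align}
By (iii) we need it only for $r<a$, where $a$ encloses the $\Upsilon(1S)$ and lies well inside $r_c$. The region $r'>a$ then enters through the single integral $J[1/r-ik]$, where
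\begin{equation}
J[\varphi]=\int_a^\infty u(r)\,e^{ikr}\varphi(r)\,dr .
\end{equation}

To evaluate it, define
\begin{equation}
\Phi(k)=kr_0-\frac{k^3}{3\alpha^3},\qquad r_k=\Phi'(k)=r_0-\frac{k^2}{\alpha^3}.
\end{equation}
At $r=r_k$ the quarks and the mesons have the same momentum. The Airy equation $u''=\alpha^3(r-r_0)u$ gives
\begin{equation}
\frac{d}{dr}\big[e^{ikr}(u'-iku)\big]=\alpha^3(r-r_k)\,u\,e^{ikr}.
\end{equation}
Multiplying by a smooth function $\chi$ and integrating by parts twice, we find
\begin{equation}
J[(r-r_k)\chi]\doteq\alpha^{-3}J[\chi''+2ik\chi'],
\label{parts}
\end{equation}
where $\doteq$ means equality up to boundary terms proportional to $u(a)$ and $u'(a)$.

Consider $J[1]$ first. For real $k$, the integral over the whole line is the Fourier transform of the Airy function and equals $\mathcal Ne^{i\Phi}$. The interval $r<a$ does not contain $r_k$. There we can apply (\ref{parts}) repeatedly, starting from $\chi=1/(r-r_k)$, and obtain an asymptotic series of boundary terms only. Thus
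\begin{equation}
J[1]\doteq\mathcal Ne^{i\Phi(k)} .
\label{J1}
\end{equation}
This extends to closed channels. Equation (\ref{parts}) with $\chi=1$ reads $(-i\partial_k-r_k)J[1]\doteq0$. Along the positive imaginary axis its homogeneous solution $e^{i\Phi}$ falls faster than the boundary terms, which carry $e^{ika}$. The error of the series therefore does not grow under the continuation.

Next we write
\begin{equation}
\frac1r-ik=\Big(\frac1{r_k}-ik\Big)-\frac{r-r_k}{r\,r_k}
\end{equation}
and use (\ref{parts}) with $\chi=-1/(rr_k)$, for which
\begin{equation}
\chi''+2ik\chi'=-\frac{2}{r^2r_k}\Big(\frac1r-ik\Big).
\end{equation}
Treating this function in the same way, we arrive at
\begin{gather}
J[1/r-ik]\doteq\mathcal N L(k)\Big[1-\frac{2}{(\alpha r_k)^3}+\dots\Big],\nonumber\\
L(k)=\Big(\frac1{r_k}-ik\Big)e^{i\Phi(k)} .
\label{L}
\end{gather}
The correction in brackets is at most $1\%$ in all cases below, and we drop it.

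The long-distance part of (\ref{green}) is thus the wave $-m_fg_fc_j\mathcal NL(k)\hat\jmath(kr)/k^2$. All other terms are fixed by $u$ at $r\le a$. They describe the virtual cloud $u_{fj}\approx g_fc_ju/(V-E_{fi})$, which oscillates with $u$ and is also present below threshold. The Coulomb part of $V$ and the unknown behavior of $g_f$ at small $r$ affect these terms. We group them with the multipole amplitude as the short-distance part, which is constrained by the $\Upsilon(3S)$ data in Sec.~III and otherwise omitted.

The final step is a real kernel $T_f(r)$ acting on the $\psi_{11}$ component $\sum_jd_ju_{fj}$. We parametrize it by
\begin{equation}
\frac{m_f}{k^2}\int T_f(r)\hat\jmath(kr)\,dr=\lambda_f\,e^{-k^2/2\beta^2}.
\end{equation}
This form is exact for $T_f\propto r^2e^{-\beta^2r^2/2}$, and $\beta=\infty$ describes a pointlike $\Upsilon(1S)$. The loop of flavor $f$ is then proportional to $g_f\lambda_fW_f$, with
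\begin{equation}
W_f=\sum_{i=0}^2w_i\,e^{-k_{fi}^2/2\beta^2}L(k_{fi}).
\label{W}
\end{equation}

By the OZI rule the two loops produce $\eta_n=(u\bar u+d\bar d)/\sqrt2$ and $\eta_s=s\bar s$. We write $\eta=\eta_n\cos\phi-\eta_s\sin\phi$ and $\eta'=\eta_n\sin\phi+\eta_s\cos\phi$, and denote the final momenta by $q_{\eta^{(\prime)}}$. Our main formulas follow:
\begin{gather}
\Gamma_\eta\propto\mathcal N^2g_n^2\lambda_n^2\,q_\eta^3\,|W_n|^2\,|\cos\phi-x\sin\phi|^2,\label{G}\\
R'=\frac{q_{\eta'}^3}{q_\eta^3}\left|\frac{\sin\phi+x\cos\phi}{\cos\phi-x\sin\phi}\right|^2,\label{Rp}\\
x=\rho\,\frac{W_s}{W_n},\qquad\rho=\frac{g_s\lambda_s}{g_n\lambda_n}.
\end{gather}
The phase convention of the meson states cancels in each product $g_f\lambda_f$, and $\rho=+1/\sqrt2$ in the $SU(3)$ limit. In (\ref{Rp}) we have taken $\lambda_f$ to be the same for $\eta$ and $\eta'$ at a given $E$.

For real $k$ one has $\hat\jmath={\rm Im}\,\hat h$, so the golden rule gives the open-bottom widths as
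\begin{equation}
\Gamma_{fi}=\frac{n_i}{6}\,m_fg_f^2\mathcal N^2\,\frac{[{\rm Im}\,L(k_{fi})]^2}{k_{fi}^3}.
\label{open}
\end{equation}
The absorptive part used in Ref.~\cite{MC} corresponds to ${\rm Im}\,W_f$, with $|{\rm Im}\,L|$ taken from these widths. Equation (\ref{L}) adds the signs of the couplings and the real parts, neither of which the widths determine.

The result has a simple meaning. The string breaks near $r_c$, and the mesons must travel inward before they can form the $\Upsilon(1S)$. Channels with different thresholds gain different phases on the way. The hyperfine splitting thereby rotates the heavy spin, and the $B_s$--$B$ splitting rotates the flavor of the emitted meson.

\section{Numerical Results and Discussions}

We use $m_B=5.2796$, $m_{B^*}=5.3247$, $m_{B_s}=5.3669$ and $m_{B_s^*}=5.4154$ GeV~\cite{PDG}, together with $\phi=39.3^\circ$~\cite{FKS}. Equation (\ref{lat}) and $m_b=5$ GeV give
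\begin{gather}
r_c=6.137~{\rm GeV}^{-1},\qquad F=0.21~{\rm GeV}^2,\nonumber\\
\alpha^3=1.05~{\rm GeV}^3 .
\end{gather}
To allow for corrections to the static limit we vary $r_c$ by $\pm0.3$ GeV$^{-1}$, more than four times its lattice error.

For the final vertex we take $\lambda_s=\lambda_n$, so that $\rho=0.37$. We choose $\beta=1.2$ GeV, which corresponds to an rms quark separation of $0.2$ fm in the $\Upsilon(1S)$. The values of $L$ are listed in Table~\ref{tL}.

\begin{table}
\caption{The function (\ref{L}), with $k$ and $L$ in GeV. The first three rows are for $E=10.5794$ GeV ($r_0=5.911$ GeV$^{-1}$), and the others for $E=10.866$ GeV ($r_0=7.276$ GeV$^{-1}$).}
\label{tL}
\begin{ruledtabular}
\begin{tabular}{lccc}
Channel & $k$ & $\Phi$ & $L$\\ \hline
$B\bar B$ & $0.328$ & $1.925$ & $0.248+0.275i$\\
$B^*\bar B$ & $0.364i$ & $2.165i$ & $0.061$\\
$B^*\bar B^*$ & $0.610i$ & $3.677i$ & $0.019$\\ \hline
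$B\bar B$ & $1.277$ & $8.629$ & $0.790+1.018i$\\
$B^*\bar B$ & $1.179$ & $8.059$ & $1.120+0.405i$\\
$B^*\bar B^*$ & $1.073$ & $7.414$ & $1.040-0.310i$\\
$B_s\bar B_s$ & $0.845$ & $5.958$ & $-0.126-0.849i$\\
$B_s^*\bar B_s$ & $0.672$ & $4.797$ & $-0.658-0.202i$\\
$B_s^*\bar B_s^*$ & $0.436$ & $3.147$ & $-0.143+0.435i$
\end{tabular}
\end{ruledtabular}
\end{table}

The strange phases can be tested independently of the $\eta$ transitions. At $10.866$ GeV, Eq.~(\ref{open}) gives
\begin{equation}
B_s\bar B_s:B_s^*\bar B_s:B_s^*\bar B_s^*=7:3:90,
\end{equation}
which becomes $7:8:85$ at the upper value of $r_c$. The last two fractions are measured to be $(7.3^{+3.3}_{-3.0})\%$ and $(87.0\pm1.7)\%$~\cite{BelleBs}. Constant couplings would give $25:51:24$.

Where the size or the energy dependence of $\lambda_n$ is needed, we borrow the meson-exchange vertex of Ref.~\cite{MC}, evaluated at the mean momentum transfer:
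\begin{gather}
\lambda_n\propto\frac{g_1}{m_{B^*}^2-t}\left[\frac{(\Lambda+m_{B^*})^2-m_{B^*}^2}{(\Lambda+m_{B^*})^2-t}\right]^2,\label{lam}\\
t=m_B^2-\tfrac12\big(E^2-m_{\Upsilon(1S)}^2-m_\eta^2\big).\nonumber
\end{gather}
Here $g_1$ is the $\Upsilon(1S)B^*B$ coupling and $\Lambda=660$ MeV. The values of $\lambda_n^2$ for the $3S$, $4S$ and $5S$ are then in the ratio $2.7:1:0.34$. Our results for $R'$ do not rely on (\ref{lam}).

\subsection{$\Upsilon(4S)\to\Upsilon(1S)\eta^{(\prime)}$}

At the $\Upsilon(4S)$ mass, Eq.~(\ref{W}) gives
\begin{equation}
W_n=(0.299+0.265i)~{\rm GeV},\quad W_s=0.006~{\rm GeV}.
\end{equation}
The full rate therefore exceeds the absorptive one by the factor
\begin{equation}
K=\frac{|W_n|^2}{({\rm Im}\,W_n)^2}=2.3\pm0.4,
\label{K}
\end{equation}
where the error comes from $r_c$. This factor contains no coupling constant and changes by less than $1\%$ for $\beta\to\infty$.

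The strange channels are closed, and their waves decay exponentially between $r_c$ and the $\Upsilon(1S)$. Hence $|x|<0.01$ and
\begin{equation}
R'_4\simeq0.208\tan^2\phi=0.14,
\end{equation}
one standard deviation from (\ref{data}). This supports the non-strange flavor content proposed in Ref.~\cite{V11}.

For a pure $\eta_8$ and $g_1=24$, the absorptive width of Ref.~\cite{MC} is $2.92$ keV. Multiplying it by $3\cos^2\phi$ and by $K$, we obtain
\begin{equation}
\Gamma_\eta(4S)=(4.7\pm0.8)\,(g_1/15)^2~{\rm keV},
\end{equation}
where $g_1=15$ is the vector-dominance estimate quoted there. The measured width is about $3.7$ keV~\cite{PDG}.

Scalar dipion emission selects $\psi_{10}$ and has the weights $n_i$, whose sum does not vanish. Its short-distance part is thus not suppressed by spin symmetry, and the denominator of $R_4$ cannot be taken from the long-distance loop alone. With the measured dipion width of $1.7$ keV~\cite{PDG} we find $R_4=(2.8\pm0.5)(g_1/15)^2$, consistent with (\ref{R4}).

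For the $\Upsilon(3S)$ all channels are closed and $W_n=0.009$ GeV. Normalized to the measured $\Upsilon(4S)$ width, this gives $1$--$2$ eV, depending on $\beta$. The experimental limit is $2$ eV~\cite{PDG}, and the cutoff estimate of Ref.~\cite{MC} was $10$--$20$ eV. Once $q_\eta^3$ is divided out, the limit corresponds to $4\%$ of the $\Upsilon(4S)$ amplitude. Even with destructive interference, the short-distance amplitude of the $\Upsilon(3S)$ is then below about $8\%$ of it. We assume that it is no larger for the next two levels.

\subsection{$\Upsilon(5S)\to\Upsilon(1S)\eta^{(\prime)}$}

At $E=10.866$ GeV all six channels are open, and
\begin{gather}
W_n=(-0.26+1.70i)~{\rm GeV},\nonumber\\
W_s=(-0.82-2.23i)~{\rm GeV},\nonumber\\
W_s/W_n=1.38\,e^{-3.65i}.
\label{W5}
\end{gather}
The individual couplings are very sensitive to $r_c$. Over our range, ${\rm Im}\,L$ for $B^*\bar B^*$ moves from $-0.62$ to $+0.03$ GeV. However, a shift of $r_c$ mainly rotates all the complex amplitudes together. As a result $|W_n|$ changes by only $\pm5\%$, $|W_s/W_n|$ by $\pm3\%$, and the relative phase by $\pm0.16$. The instability met in Ref.~\cite{MC} is thus absent once the channels are tied together by (\ref{L}).

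The strange loop in (\ref{W5}) is comparable to the non-strange one because $|L|$ grows only as $k$ for $kr_c>1$, whereas a constant coupling gives $k^3$. The two are nearly opposite in phase because
\begin{equation}
(k_n-k_s)\,r_c\approx0.5~{\rm GeV}\times6.1~{\rm GeV}^{-1}\approx\pi .
\end{equation}
They therefore add for the $\eta$ and largely cancel for the $\eta'$. With $|x|=0.51$ and ${\rm Re}\,x=-0.45$, Eq.~(\ref{Rp}) gives
\begin{equation}
R'_5=0.501\times\frac{0.119}{1.142}=0.05,
\label{R5}
\end{equation}
in agreement with the Belle limit. Without the strange loops the result would be $0.34$.

\begin{table}
\caption{Dependence of $R'_5$ on the inputs. The last three columns correspond to shifts of $r_c$ in GeV$^{-1}$.}
\label{tR}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\rho$ & $\beta$ (GeV) & $-0.3$ & $0$ & $+0.3$\\ \hline
$0.37$ & $1.2$ & $0.034$ & $0.052$ & $0.077$\\
$0.37$ & $\infty$ & $0.063$ & $0.077$ & $0.097$\\
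$1/\sqrt2$ & $1.2$ & $0.020$ & $0.037$ & $0.062$\\
$1/\sqrt2$ & $\infty$ & $0.009$ & $0.023$ & $0.044$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tR} shows that the suppression needs no tuning. We include the $SU(3)$ value of $\rho$ because the quark-mass extrapolation of $g_{l,s}$ in Ref.~\cite{Bulava} has a poor $\chi^2$. At the central $r_c$ and $\beta$, the limit in (\ref{data}) is met for all $0.26<\rho<1.1$. If $\lambda_s/\lambda_n$ were as small as $g_s/g_l$, we would have $\rho=0.19$ and $R'_5=0.13$, somewhat above the limit. Raising $\phi$ by $2^\circ$ increases $R'_{4,5}$ by $15$--$20\%$, and using $m_{\eta'}$ in (\ref{lam}) for the $\eta'$ increases them by $10$--$13\%$.

The same formulas give the energy dependence in Table~\ref{tE}. The ratio first follows phase space and then drops after the strange channels open. The entries at $10.746$ and $11.000$ GeV apply to the $S$-wave $b\bar b$ component only. They could be changed by a $D$-wave or hybrid $\Upsilon(10753)$ and by the nearby $B_1\bar B$ threshold, respectively.

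\begin{table}
\caption{The ratio $R'$ at other energies, for the central inputs.}
\label{tE}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$E$ (GeV) & $q_{\eta'}^3/q_\eta^3$ & $W_s/W_n$ & $R'$ for $x=0$ & $R'$\\ \hline
$10.579$ & $0.208$ & $\approx0$ & $0.14$ & $0.14$\\
$10.653$ & $0.301$ & $\approx0$ & $0.20$ & $0.20$\\
$10.746$ & $0.400$ & $0.16\,e^{-4.83i}$ & $0.27$ & $0.28$\\
$10.866$ & $0.501$ & $1.38\,e^{-3.65i}$ & $0.34$ & $0.05$\\
$11.000$ & $0.587$ & $1.62\,e^{-2.50i}$ & $0.39$ & $0.07$
\end{tabular}
\end{ruledtabular}
\end{table}

For the $\eta$ width itself, Eq.~(\ref{G}) gives
\begin{equation}
\frac{\Gamma_\eta(5S)}{\Gamma_\eta(4S)}=(72\pm7)\,\frac{\lambda_n^2(5S)}{\lambda_n^2(4S)},
\end{equation}
where the error is again from $r_c$. The coefficient becomes $148$ for $\beta=\infty$. With (\ref{lam}) and the measured $\Upsilon(4S)$ width, these two cases give $\Gamma_\eta(5S)\approx90$ and $190$ keV.

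The comparison with experiment is not yet decisive. For a Breit--Wigner resonance of mass $10.885$ GeV and width $37$ MeV, the measured cross section of $0.42\pm0.09$ pb~\cite{Belle5} implies $\Gamma_{ee}\Gamma_\eta\approx10$ keV$^2$. The listed $\Gamma_{ee}=0.31$ keV~\cite{PDG} then gives $31$ keV, well below our estimate. The coupled-channel value $\Gamma_{ee}\approx0.04$--$0.07$ keV~\cite{HMS} gives $140$--$240$ keV, which overlaps with it.

\section{Summary and discussion}

We have derived the long-distance rescattering amplitude in closed form, Eqs.~(\ref{L}) and (\ref{W}). It fixes the dispersive part at the $\Upsilon(4S)$ without a cutoff and removes the sensitivity to the open-bottom couplings at the $\Upsilon(5S)$. It also shows that the $B_s^{(*)}$ loops, negligible at the first resonance, are essential at the second. The resulting values $R'_4=0.14$ and $R'_5=0.05$ account for both Belle results. These data were known beforehand, but no input was fitted to them. The other three entries of Table~\ref{tE} are predictions.

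The formulas hold under assumptions (i)--(iii), and the quoted ranges show the variation of the inputs only. The weakest point is the lowest-order treatment of the mixing. With the lattice $g_n$, Eq.~(\ref{open}) gives $6$ MeV for the $\Upsilon(4S)$ width instead of $20.5$ MeV, so the effective mixing may be nearly twice as strong. The non-strange open-bottom rates at $10.866$ GeV lie near nodes of ${\rm Im}\,L$, and they come out several times too small relative to the strange ones.

The overall strength of the mixing cancels in $K$ and $R'$ at this order, and higher orders can be estimated from the theory of successive level crossings~\cite{DO}. The Landau--Zener parameters $\delta_f=m_fg_f^2/(2k_fF)$ at $10.866$ GeV are $\delta_n=0.028$ and $\delta_s=0.008$. The inward $b\bar b$ wave meets the strange crossing first. The strange and non-strange amplitudes then have moduli $(1-e^{-2\pi\delta_s})^{1/2}$ and $e^{-\pi\delta_s}(1-e^{-2\pi\delta_n})^{1/2}$. This multiplies $|x|$ by about $e^{\pi(\delta_n+\delta_s)/2}=1.06$, or by $1.2$ for the stronger mixing. The phase shift should be of order $\delta_n\ln[(k_n-k_s)r_c]$, which is about $0.1$ in the latter case. These are estimates rather than bounds, but both are within the variations in Table~\ref{tR}.

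We have not calculated the final vertex $\lambda_f$. The absolute widths, and hence $R_4$, still inherit their normalization from a model. For the same reason we give no rate for $\Upsilon(2S)\eta$, where the final state is too extended for the separation of scales used here. The most direct test of the mechanism is a measurement of $R'$ between the $\Upsilon(4S)$ and the $B_s\bar B_s$ threshold, together with an observation of $\Upsilon(1S)\eta'$ at $10.866$ GeV, which we expect at roughly half the present limit.

\end{document}
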